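\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{ex}[prop]{Example}

\newcommand{\no}{{\mathbb N}_0}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\pl}{{\mathbb P}^1}
\newcommand{\Arf}{\operatorname{Arf}}

\begin{document}

\title[Arf semigroups as Weierstrass semigroups]{On the realization of saturated and Arf semigroups as Weierstrass semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve Hurwitz's realization problem for saturated numerical semigroups: every one of them is the Weierstrass semigroup of a point on a complex curve. We prove the same for the Arf closure of any two coprime positive integers, and for every Arf semigroup of multiplicity at most eight. Our constructions also answer a question of Contiero, Moreira and Veloso on sparse semigroups.
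\end{abstract}
\maketitle

\section{Introduction}

Let $C$ be a smooth irreducible projective curve of genus $g$ over $\C$, and let $P$ be a point of $C$. Write $L(nP)$ for the space of functions that are regular outside $P$ and have a pole of order at most $n$ at $P$. The pole orders of all these functions form the {\em Weierstrass semigroup} $H(P)\subseteq\no$. It has exactly $g$ gaps, and $n$ is a gap if and only if some holomorphic differential has order $n-1$ at $P$. A numerical semigroup is called {\em Weierstrass} if it arises in this way. The problem of deciding which semigroups are Weierstrass goes back to Hurwitz \cite{Hu}.

All semigroups of multiplicity at most five are Weierstrass \cite{Ma,K4,K5}. So are the primitive semigroups of weight at most $g-2$, by a theorem of Eisenbud and Harris \cite{EH}, which Pflueger extended to certain non-primitive semigroups of small effective weight \cite{Pf}. On the other hand, Buchweitz found semigroups that are not Weierstrass \cite{Bu}. Many more were obtained by Torres \cite{To}, and Komeda gave examples of multiplicity eight \cite{K8}. When the multiplicity is large and the weight is much larger than the genus, the answer is known only for special families.

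Two classical families come from the theory of curve singularities: the {\em Arf semigroups} and, among them, the {\em saturated semigroups} (see \cite{RG}). Both have members of arbitrary multiplicity, and their weight can be of order $g^2$. The simplest saturated semigroups consist of the multiples of one integer together with all integers from some point on. These are Weierstrass by the work of Pinkham \cite{Pi} and of Rim and Vitulli \cite{RV}. More complicated ones occur in positive characteristic, at wildly ramified points of a tower of Garcia and Stichtenoth \cite{PST}. Arf semigroups belong to the larger class of {\em sparse} semigroups \cite{MTV}, whose realization was studied by Contiero, Moreira and Veloso \cite{CMV}. They classified the so-called limit sparse semigroups, and asked whether the members of an exceptional family in their list are Weierstrass.

Here we prove that all saturated semigroups are Weierstrass, and that so are the Arf closures of all semigroups with two generators. We also answer the question of \cite{CMV} affirmatively. Section 2 collects the facts on semigroups that we need. In section 3 we construct coverings of an arbitrary pointed curve with a prescribed semigroup at a point of total ramification, and this settles the saturated case (theorem \ref{saturated}). The closest earlier constructions are the double coverings of Komeda and Ohbuchi \cite{KO} and the cyclic coverings of hyperelliptic curves in \cite{CPZ}. For our induction we must allow any degree, any base curve and very little ramification at the same time. In section 4 we use lattice polygons to treat Arf closures, Arf semigroups of multiplicity at most eight, and the question of \cite{CMV}. Section 5 deals with Arf semigroups whose distinct multiplicities decrease quickly. We do not decide whether every Arf semigroup is Weierstrass.

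\section{Arf and saturated semigroups}

Let $S=\{\rho_0=0<\rho_1<\cdots\}$ be a numerical semigroup. Its genus $g(S)$ is its number of gaps and its multiplicity is $\rho_1$. We put $m_i=\rho_i-\rho_{i-1}$, and $d_S(s)=\gcd(S\cap[0,s])$ for nonzero $s\in S$. Intervals consist of integers. A {\em truncation} of $S$ is a semigroup $S\cup[R,\infty)$ with $R\ge0$. In particular, $S$ is a truncation of itself.

\begin{defi}
$S$ is {\em Arf} if $x+y-z\in S$ for all $x\ge y\ge z$ in $S$. It is {\em saturated} if, for every nonzero $s\in S$, it contains all multiples of $d_S(s)$ that are at least $s$.
\end{defi}

\begin{rem}\label{progression}
Let $S$ be Arf. If $x<y$ are in $S$, then $S$ contains the whole progression $x+\no(y-x)$. Hence the {\em multiplicity sequence} $(m_i)$ is nonincreasing, and if $x,x+1\in S$ then $[x,\infty)\subseteq S$. For $s\in S$, the set $\{n\ge0 \mid s+n\in S\}$ is again an Arf semigroup. Conversely, if $T$ is Arf and $0\ne m\in T$, then $\{0\}\cup(m+T)$ is Arf. All this is immediate from the definition.
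\end{rem}

The next two statements are elementary and essentially known (see \cite{RG}). We prove them in the form that we shall use.

\begin{prop}\label{structure}
a) If $T$ is saturated and $a,R$ are positive integers, then $aT\cup[R,\infty)$ is saturated.
\newline b) If $S\ne\no$ is saturated, there are integers $a\ge2$ and $R$ such that $T=\{n\mid an\in S\}$ is saturated and
$$
S=aT\cup[R,\infty),\qquad R>a\,g(T),\qquad g(T)<g(S).
$$
\end{prop}
\begin{proof}
Suppose that $S=aT\cup[R,\infty)$. For nonzero $t\in T$ with $at<R$ we have $d_S(at)=a\,d_T(t)$, while the elements $s\ge R$ impose no condition. This gives a).

For b), let $R$ be the least nonzero element of $S$ with $d_S(R)=1$, so that $[R,\infty)\subseteq S$. Let $a$ be the greatest common divisor of the nonzero elements below $R$, or $a=R$ if there are none. Then $a\ge2$ and $S=aT\cup[R,\infty)$. The semigroup $T$ contains all $n\ge R/a$, so the identity above shows that it is saturated. If $n$ is a gap of $T$, then $an$ is a gap of $S$ with $1<an<R$. Both inequalities follow.
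\end{proof}

For coprime positive integers $a,b$, let $\Arf(a,b)$ be their {\em Arf closure}, that is, the smallest Arf semigroup containing them.

\begin{lemma}\label{euclid}
If $a<b$, then $\Arf(a,b)=\{0\}\cup\bigl(a+\Arf(a,b-a)\bigr)$.
\end{lemma}
\begin{proof}
The right hand side is Arf and contains $a$ and $b$. If $S$ is any Arf semigroup containing $a$ and $b$, then $\{n\ge0\mid a+n\in S\}$ is Arf and contains $a$ and $b-a$.
\end{proof}

\begin{ex}\label{tower}
By proposition \ref{structure}, the saturated semigroups are those obtained from $\no$ by finitely many operations $T\mapsto aT\cup[R,\infty)$. These operations preserve the Arf property \cite{CFM}, so saturated semigroups are Arf. If $a$ divides $R$ at each step, we get the {\em inductive} semigroups of Pellikaan and Torres \cite{PT}. The semigroups of the Garcia-Stichtenoth tower computed in \cite{PST} are of this kind:
$$
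S_1=\no,\qquad S_n=qS_{n-1}\cup\bigl[q^n-q^{\lceil n/2\rceil},\infty\bigr).
$$
\end{ex}

\begin{prop}\label{eight}
An Arf semigroup $S$ of multiplicity $m\le8$ is saturated or is a truncation of some $\Arf(m,b)$.
\end{prop}
\begin{proof}
We may assume $m\ge2$. Let $b$ be the least element of $S$ not divisible by $m$. Let $\delta$ be its distance to the nearest multiple of $m$, and let $a=\gcd(m,b)$. We use remark \ref{progression} throughout.

Suppose $a=1$. Then $\delta\le3$. The semigroup $A=\Arf(m,b)\subseteq S$ agrees with $S$ up to $b$, and from $b$ on its consecutive elements differ by at most $\delta$. If $S\ne A$, the least element $x$ of $S\setminus A$ is therefore adjacent to an element of $A$. Thus $S=A\cup[x,\infty)$.

Suppose $a>1$. Then $a\le4$ and $m/a\le4$, which forces $\delta=a$. So $S$ contains all multiples of $a$ from $b$ on. Let $x>b$ be the least element not divisible by $a$. If $x$ is adjacent to a multiple of $a$, then $[x,\infty)\subseteq S$. Otherwise $a=4$ and $x\equiv2\pmod 4$. Then $S$ contains all even numbers from $x$ on, and hence all integers from its first odd element on. In both cases $S$ is saturated.
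\end{proof}

\section{Totally ramified coverings and saturated semigroups}

Fix a curve $B$ of genus $\gamma$, a point $Q\in B$ with semigroup $T=H(Q)$, and an integer $a\ge2$. For $R\ge a\gamma$ put
$$
S(R)=aT\cup\{n\ge R\mid a\nmid n\}.
$$
The set $S(a\gamma)$ has $a\gamma$ gaps. We say that a covering $\pi:C\to B$ of degree $a$ {\em realizes} $S(R)$ if $\pi^{-1}(Q)$ is a single point $P$ and $H(P)=S(R)$. We shall realize $S(a\gamma)$ by a cyclic covering with two branch points, and then increase the genus one step at a time.

\begin{lemma}\label{criterion}
Let $\pi:C\to B$ be a covering of degree $a$ with $\pi^{-1}(Q)=\{P\}$. Assume that the genus of $C$ is the number of gaps of $S(R)$, and that every function in $L((R-1)P)$ comes from $B$. Then $\pi$ realizes $S(R)$.
\end{lemma}
\begin{proof}
If $f$ is regular outside $P$ and has pole order $an$, then its trace is regular outside $Q$ and has pole order $n$. So the multiples of $a$ in $H(P)$ lie in $aT$. By hypothesis, the other elements of $H(P)$ are at least $R$. Hence $H(P)\subseteq S(R)$, and both sets have the same number of gaps.
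\end{proof}

The next fact is classical in the theory of Pad\'e approximation.

\begin{lemma}\label{binomial}
Let $s\in\C\setminus\Z$, and let $u(t)$ be a nonzero polynomial of degree less than $\gamma$. Then fewer than $\gamma$ coefficients of the power series $(1-t)^su(t)$ vanish.
\end{lemma}
\begin{proof}
Put $\sigma=1-\gamma-s$ and write $(1-t)^su(t)=\sum_{k=0}^{\gamma-1}c_k(1-t)^{-\sigma-k}$. With the notation $(x)_n=x(x+1)\cdots(x+n-1)$, the coefficient of $t^n$ is
$$
\sum_{k=0}^{\gamma-1}c_k\frac{(\sigma+k)_n}{n!}
=\frac{(\sigma)_n}{n!}\sum_{k=0}^{\gamma-1}c_k\frac{(\sigma+n)_k}{(\sigma)_k}.
$$
The first factor is nonzero because $\sigma\notin\Z$. The second is a nonzero polynomial in $n$ of degree less than $\gamma$.
\end{proof}

\begin{prop}\label{cyclic}
There is a covering of $B$ that realizes $S(a\gamma)$.
\end{prop}
\begin{proof}
We use the degeneration of $(B,Q)$ to its monomial curve \cite[\S13]{Pi}. This is a flat projective family $(B_\lambda)_{\lambda\in\C}$ with a section in its smooth locus. For $\lambda\ne0$ the pointed fibre is isomorphic to $(B,Q)$. The fibre $B_0$ is $\operatorname{Spec}\C[t^n\mid n\in T]$, completed by the smooth marked point $t=\infty$.

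Restrict $\lambda$ to a small disc. Choose a relative analytic coordinate $z$ that vanishes along the section and equals $1/t$ on $B_0$. After rescaling $z$ and $t$, we may assume that the chart contains the disc $|z|<3$ in every fibre. Over this disc take the smooth covering
$$
w^a=1-1/z,\qquad w\in\pl .
$$
It is totally ramified over $z=0$ and $z=1$, and unramified elsewhere. It is trivial over $2<|z|<3$, where $1-1/z$ has a holomorphic $a$-th root. So we can glue it to $a$ copies of $B_\lambda\setminus\{|z|\le2\}$. We get a proper flat analytic family of connected coverings $C_\lambda\to B_\lambda$, with a marked point $P$ given by $w=\infty$. For $\lambda\ne0$ the curve $C_\lambda$ is smooth, and it has genus $a\gamma$ by the Riemann-Hurwitz formula.

The normalization of $C_0$ is the $w$-line, with $t=1-w^a$. A function on $C_0$ with a pole of order at most $a\gamma$ at $P$, and regular elsewhere, is thus a polynomial
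$$
\sum_{j=0}^{a-1}w^ju_j(t),\qquad \deg u_0\le\gamma,\qquad \deg u_j<\gamma\ \text{ for } j\ge1 .
$$
Its expansions at the $a$ points over $t=0$ are $\sum_j\zeta^j(1-t)^{j/a}u_j(t)$, where $\zeta^a=1$. Regularity at these points means that only exponents from $T$ occur. Since this holds for all $\zeta$, each series $(1-t)^{j/a}u_j(t)$ has coefficient zero at the $\gamma$ gaps of $T$. Lemma \ref{binomial} gives $u_j=0$ for $j\ge1$. Therefore
$$
h^0(C_0,\mathcal O(a\gamma P))=\#(T\cap[0,\gamma])=\dim L(\gamma Q).
$$
By semicontinuity, $\dim L(a\gamma P)\le\dim L(\gamma Q)$ on $C_\lambda$ for small $\lambda\ne0$. So every function in $L(a\gamma P)$ comes from $B$, and lemma \ref{criterion} applies.
\end{proof}

\begin{thm}\label{covering}
For every pointed curve $(B,Q)$ of genus $\gamma$, every $a\ge2$ and every $R\ge a\gamma$, there is a covering of $B$ of degree $a$ that realizes $S(R)$.
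\end{thm}
\begin{proof}
We use induction on $R$, starting from proposition \ref{cyclic}. Let $\pi:C\to B$ realize $S(R)$. If $a$ divides $R$, then $S(R+1)=S(R)$. Otherwise $R\in H(P)$, and
$$
L(RP)=\pi^*L(\lfloor R/a\rfloor Q)\oplus\C f,
$$
where $f$ has pole order $R$. Since $f$ does not come from $B$, some unramified fibre of $\pi$ contains two points $p,p'$ with $f(p)\ne f(p')$. Let $Y_0$ be the nodal curve obtained by identifying $p$ and $p'$. Functions from $B$ descend to $Y_0$ and $f$ does not, so
$$
h^0(Y_0,\mathcal O(RP))=\dim L(\lfloor R/a\rfloor Q).
$$
Let $z$ be a coordinate on a small disc of $B$ centred at $\pi(p)$. The two sheets through the node form the covering $y^2=z^2$. Replace it by $y^2=z^2-\lambda$, which for small $\lambda$ is still trivial near the boundary of the disc. This gives a proper flat family $Y_\lambda$. For $\lambda\neq0$, its members are smooth connected coverings of $B$, unchanged near $P$, whose genus exceeds that of $C$ by one. By semicontinuity, for small $\lambda\ne0$ every function in $L(RP)$ on $Y_\lambda$ comes from $B$. By lemma \ref{criterion}, $Y_\lambda$ realizes $S(R+1)$.
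\end{proof}

\begin{cor}\label{dilation}
Let $S$ be a numerical semigroup whose elements below its largest gap are all divisible by $a\ge2$. If $T=\{n\mid an\in S\}$ is Weierstrass, then so is $S$.
\end{cor}
\begin{proof}
Let $R-1$ be the largest gap of $S$. Every gap $n$ of $T$ satisfies $an<R$, so $R\ge a\,g(T)$. Moreover $S=S(R)$.
\end{proof}

\begin{thm}\label{saturated}
Every saturated numerical semigroup is Weierstrass.
\end{thm}
\begin{proof}
The semigroup $\no$ occurs on $\pl$. The general case follows by induction on the genus, from proposition \ref{structure} b) and theorem \ref{covering}.
\end{proof}

\begin{ex}
All inductive semigroups are Weierstrass. In particular, the semigroups $S_n$ of example \ref{tower} occur in a tower of complex curves. This holds for every integer $q\ge2$, whether or not it is a prime power.
\end{ex}

\section{Lattice polygons and Arf closures}

Let $h:\Z^2\to\Z$ be a surjective linear map, called the {\em height}, and let $e$ generate its kernel.

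\begin{defi}
A convex lattice polygon $\Delta$ is {\em admissible} if it lies in the half-plane $h\ge0$, meets the line $h=0$ exactly in the segment $[0,e]$, and its interior lattice points have distinct heights. We write $G(\Delta)$ for the set of these heights.
\end{defi}

Gap sequences have been read from Newton polygons before, notably by Kawaguchi \cite{Ka}. We need a version that also gives truncations.

Let $\Delta$ be admissible, with $g$ interior lattice points, and let $X$ be its toric surface. For $p\in\Z^2$ let $\chi^p$ be the corresponding monomial. A Laurent polynomial $\Phi$ with Newton polygon $\Delta$ defines a possibly singular curve $Y\subset X$ that avoids the fixed points of the torus. Assume that $Y$ is integral. By adjunction (see \cite{Kh}), it has arithmetic genus $g$, and the sections of its dualizing sheaf have the basis
$$
\omega_p=\frac{\chi^p\,dy}{xy\,\partial\Phi/\partial x},\qquad p\in\Z^2\text{ interior to }\Delta .
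$$
Here $x=\chi^e$ and $y=\chi^{e'}$ with $h(e')=1$. In these coordinates $\Phi=c_0+c_1x+y(\cdots)$ with $c_0c_1\ne0$. So $Y$ has a single point $P$ on the divisor $y=0$. This point is smooth, $y$ is a local parameter there, and
\begin{equation}\label{order}
\operatorname{ord}_P\omega_p=h(p)-1 .
\end{equation}
If the only singularities of $Y$ are nodes in the torus, then $\sum c_p\omega_p$ is holomorphic on the normalization if and only if $\sum c_p\chi^p$ vanishes at the nodes.

The curve in the next lemma is a rational Harnack curve, as in the work of Kenyon and Okounkov \cite{KeO}.

\begin{lemma}\label{rational}
Some $\Phi_0$ with Newton polygon $\Delta$ defines an integral rational curve whose only singularities are $g$ nodes in the torus.
\end{lemma}
\begin{proof}
Starting at a vertex $p_0$, let $v_1,\dots,v_k$ be the successive primitive vectors along $\partial\Delta$, taken counterclockwise. Choose real numbers $\alpha_1<\cdots<\alpha_k$ and define $\psi:\pl\to X$ by
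$$
\chi^p(\psi(t))=\prod_{i=1}^k(t-\alpha_i)^{\det(v_i,p)} .
$$
Only the points $\alpha_i$ go to the toric boundary. At $\alpha_i$ the map meets the open orbit of the corresponding edge transversally. Hence the image cycle has Newton polygon $\Delta$, up to translation. Since the edge $[0,e]$ has lattice length one, $\psi$ is birational onto its image $Y_0$. So the delta invariants of $Y_0$ add up to $g$.

For $t$ in the upper half-plane put
$$
\mu(t)=p_0+\sum_{i=1}^k\Bigl(1-\frac{\arg(t-\alpha_i)}{\pi}\Bigr)v_i .
$$
Let $t$ run along the boundary of a large half-disc, indented by small half-circles around the $\alpha_i$. Then $\mu(t)$ follows $\partial\Delta$ once, as closely as we wish. By a winding number argument, each interior lattice point $p$ equals $\mu(t_p)$ for some $t_p$ in the upper half-plane. Then $\sum_i\arg(t_p-\alpha_i)v_i\in\pi\Z^2$, so all monomials are real at $\psi(t_p)$, and $\psi(t_p)=\psi(\overline{t_p})$.

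We have found $g$ disjoint pairs of points identified by $\psi$. A point of $Y_0$ that receives $l\ge1$ of these pairs has at least $2l$ branches. Its delta invariant is therefore at least $l$, with equality only if it is a node. The lemma follows.
\end{proof}

\begin{prop}\label{polygon}
If $\Delta$ is admissible, then $\no\setminus G(\Delta)$ and all its truncations are Weierstrass semigroups.
\end{prop}
\begin{proof}
Let $0\le\delta\le g$ and let $I$ be the set of the $\delta$ highest interior lattice points. Let $z_1,\dots,z_g$ be the nodes of the curve in lemma \ref{rational}. Its normalization has no nonzero holomorphic differential, so the $g\times g$ matrix $(\chi^p(z_i))$, with $p$ interior, is invertible. We can therefore number the nodes so that
\begin{equation}\label{minor}
\det\bigl(\chi^p(z_i)\bigr)_{p\in I,\ i\le\delta}\ne0 .
\end{equation}

Each $z_i$ is a nondegenerate critical point of $\Phi_0$. A nearby polynomial $\Phi$ supported on $\Delta$ has one critical point near $z_i$, with critical value $\kappa_i(\Phi)$. The differential of $\kappa_i$ at $\Phi_0$ is evaluation at $z_i$, so $(\kappa_1,\dots,\kappa_g)$ is a submersion there. Choose $\Phi$ close to $\Phi_0$ with $\kappa_i(\Phi)=0$ exactly for $i\le\delta$. Its curve is integral and has $\delta$ nodes as its only singularities, and (\ref{minor}) still holds at these nodes.

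The normalization of this curve has genus $g-\delta$. By (\ref{minor}), for each interior point $p\notin I$ it carries a holomorphic differential $\omega_p+\sum_{p'\in I}c_{p'}\omega_{p'}$. By (\ref{order}), this differential has order $h(p)-1$ at $P$. Hence the gaps at $P$ are the $g-\delta$ smallest elements of $G(\Delta)$.
\end{proof}

\begin{thm}\label{closure}
For all coprime positive integers $a,b$, the semigroup $\Arf(a,b)$ and all its truncations are Weierstrass.
\end{thm}
\begin{proof}
Let $u,v$ be a basis of $\Z^2$, define $h$ by $h(u)=a$ and $h(v)=b$, and put $e=bu-av$. By proposition \ref{polygon} it suffices to prove the following claim.

{\em There is an admissible polygon $\Delta$ whose boundary contains the segments $[0,u]$ and $[e,e+v]$, and for which $G(\Delta)$ is the set of gaps of $\Arf(a,b)$.}

We use induction on $a+b$. If $a=b=1$, take the triangle with vertices $0$, $e$ and $u=e+v$. Exchanging $u$ and $v$ replaces $e$ by $-e$, and the resulting claim is equivalent to the original one by a translation. So we may assume $a<b$.

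The basis $u,v-u$ has heights $a,b-a$ and gives the same vector $e$. Let $\Delta'$ be its polygon. By convexity, $\Delta'$ lies in the triangle with vertices $0$, $e$ and $(b-a)u=e+a(v-u)$. Thus it lies in the strip between the lines $\mathbb Ru$ and $e+\mathbb Ru$. Let $\Pi$ be the parallelogram with vertices $0,e,e+u,u$. Then
$$
\Delta''=\Pi\cup(u+\Delta')
$$
is a convex lattice polygon.

For $0<j<a$, the line $h=j$ cuts $\Delta''$ in a translate of $[0,e]$. Its endpoints are not lattice points, because $u$ is primitive. So it contains exactly one interior lattice point. There is none of height $a$, and those of greater height are the interior lattice points of $u+\Delta'$. Hence $\Delta''$ is admissible and
$$
G(\Delta'')=\{1,\dots,a-1\}\cup\bigl(a+G(\Delta')\bigr).
$$
By lemma \ref{euclid}, this is the set of gaps of $\Arf(a,b)$.

The lattice points next to the vertex $e+u$ on $\partial\Delta''$ are $e$ and $e+v$. These three points span a triangle with no other lattice points, since $u,v$ is a basis. Cut this triangle off. The remaining polygon $\Delta$ is convex, has the same interior lattice points as $\Delta''$, and has $[0,u]$ and $[e,e+v]$ in its boundary.
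\end{proof}

Proposition \ref{eight} and theorems \ref{saturated} and \ref{closure} now give

\begin{cor}
Every Arf semigroup of multiplicity at most eight is Weierstrass.
\end{cor}

A semigroup is {\em sparse} if consecutive gaps differ by one or two, and {\em limit sparse} if both differences occur equally often. It is proved in \cite[section 3]{CMV} that a limit sparse semigroup is a truncation of $3\no$, or has only even elements below its largest gap, or equals
$$
H_r=\langle 2r+1,2r+3,\dots,4r-1\rangle\cup[6r+2,\infty)
$$
for some $r\ge2$. Question 4.8 of that paper asks whether every $H_r$ is Weierstrass.

\begin{thm}
The semigroup $H_r$ is Weierstrass for every $r\ge2$. Consequently, a limit sparse semigroup $S$ is Weierstrass if its multiplicity is odd, or if $\{n\mid 2n\in S\}$ is Weierstrass.
\end{thm}
\begin{proof}
Take $h(i,j)=(2r+1)i-2j$ and $e=(2,2r+1)$. Let $\Delta$ be the quadrilateral with vertices $(0,0)$, $(4,0)$, $(4,2)$ and $e$. Its interior lattice points and their heights are
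$$
\begin{array}{lll}
(1,j), & 1\le j\le r: & 1,3,\dots,2r-1;\\
(2,j), & 1\le j\le 2r: & 2,4,\dots,4r;\\
(3,j), & 1\le j\le r+1:\quad & 4r+1,4r+3,\dots,6r+1.
\end{array}
$$
These heights are distinct and are exactly the gaps of $H_r$, so proposition \ref{polygon} applies. The other two types of limit sparse semigroups are covered by corollary \ref{dilation}.
\end{proof}

\section{Rapidly decreasing multiplicities}

Every Arf semigroup other than $\no$ has the form
\begin{equation}\label{shift}
S=\{0,m,\dots,(q-1)m\}\cup(qm+T),
\end{equation}
where $q\ge1$ and $T$ is Arf of multiplicity less than $m$. In this section we show that passing from $T$ to $S$ preserves the Weierstrass property when $m$ is large compared with $g(T)$. The semigroup $T$ need not be Arf.

\begin{thm}\label{translation}
Let $T$ be a Weierstrass semigroup of genus $\gamma$. If $q\ge1$ and $m>6\gamma$, then the semigroup $S$ in (\ref{shift}) is Weierstrass.
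\end{thm}
\begin{proof}
If $\gamma=0$ then $S$ is saturated, so assume $\gamma\ge1$. Let $(B,Q)$ realize $T$.

Compose the Chebyshev polynomial of degree $q+1$ with automorphisms of $\pl$ on both sides, so as to get a rational function $\varphi(x)$ with simple poles, one of them at $\infty$. Its denominator $k(x)$ has degree $q$. It has $q$ simple critical points $\xi_1,\dots,\xi_q$ with values in a set $\{c_0,c_1\}\subset\C$, and one more critical point with a different finite value $c_2$. Let $W(x)$ be a polynomial of degree $2q$ defining its ramification divisor.

Choose disjoint reduced divisors $D_0,D_1$ of degree $\gamma$ on $B\setminus\{Q\}$ with $h^0(K_B-D_i)=0$. The divisor $mQ-2D_0-2D_1$ has degree at least $2\gamma+1$, so it is nonspecial and very ample. Hence the functions $f\in L(mQ)$ such that $f-c_i$ vanishes on $2D_i$, for $i=0,1$, form a nonempty affine space. Take $f$ general in this space. It has pole order $m$, and the zeros of $f-c_i$ on $D_i$ are exactly double. It has no other critical point with value $c_0$, $c_1$ or $c_2$, since at any given point this would impose two independent conditions.

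Let $Y\subset B\times\pl$ be the fibre product $f=\varphi(x)$. It is singular only where both maps ramify. So its singularities are the $q\gamma$ nodes $(p,\xi_j)$ with $p\in D_i$ and $\varphi(\xi_j)=c_i$. Over $x=\infty$ it has only the smooth point $P=(Q,\infty)$, and so it is irreducible. The map $Y\to B$ is unramified over $Q$. The function $x$ has a pole of order $m$ at $P$, and $k(x)$ vanishes to order $m$ at the other points over $Q$. By adjunction, $Y$ has arithmetic genus $(q+1)\gamma+q(m-1)$. Thus its normalization $C$ has genus $\gamma+q(m-1)=g(S)$, and it suffices to show that each gap of $S$ is a gap at $P$.

The dualizing sheaf $\omega_Y$ is the pullback of $\omega_B$ twisted by the divisor $W(x)=0$. It therefore has a space of sections $E$ spanned by the forms
$$
\eta\,u(x)/W(x),\qquad \eta\in H^0(B,\omega_B),\quad \deg u\le q .
$$
All of them have order at least $qm$ at $P$. A section of $\omega_Y$ is holomorphic on $C$ exactly when it vanishes at the nodes. Evaluation at the nodes maps $E$ onto $\C^{q\gamma}$, because $u$ can take arbitrary values at the $\xi_j$ and $\eta$ can take arbitrary values on either one of the $D_i$.

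Taking $u=\prod_j(x-\xi_j)$ gives holomorphic differentials on $C$ of order $qm+\operatorname{ord}_Q\eta$ at $P$. So $qm+\ell$ is a gap at $P$ for every gap $\ell$ of $T$.

Finally, let $2\le i\le m$ and $1\le j\le q$. Let $\eta_i$ be a differential on $B$ whose only pole is at $Q$, of order $i$. Then $\eta_i\,k(x)x^{q-j}/W(x)$ is a section of $\omega_Y$ of order $jm-i<qm$ at $P$. Adding a suitable element of $E$ makes it holomorphic on $C$ without changing this order. So $jm-i+1$ is a gap at $P$. These numbers are the positive integers below $qm$ that are not divisible by $m$, which are the remaining gaps of $S$.
\end{proof}

\begin{cor}
Let $S$ be an Arf semigroup with multiplicity sequence $(m_i)$. Assume that
$$
m_i>6\sum_{j>i}(m_j-1)\qquad\text{whenever } m_i>m_{i+1}.
$$
Then $S$ is Weierstrass.
\end{cor}
\begin{proof}
The semigroup $\{n\ge0\mid \rho_i+n\in S\}$ has genus $\sum_{j>i}(m_j-1)$. Starting from $\no$, apply theorem \ref{translation} once for each value greater than one in the sequence, in increasing order.
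\end{proof}

\end{document}
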